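\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cH}{{\cal H}}

\begin{document}
\title{Black holes without symmetries in the limiting curvature theory of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We propose a four-dimensional limiting curvature model whose two inequality constraints are covariant and at most quadratic in the curvature, and we solve its equations without assuming any symmetry. Suppose that a vacuum spacetime reaches the critical curvature on a spacelike surface whose geometry varies slowly on the scale of the limiting length. We prove that it has a unique continuation beyond this surface. The continuation is future causally complete, has uniformly bounded curvature and locally approaches de Sitter space. The Lagrange multiplier is proportional to the derivative of the metric with respect to the limiting curvature, and it stays positive. The result covers Schwarzschild and slowly rotating Kerr black holes, their small nonlinear perturbations, and Kasner spacetimes that are not too close to the flat one. The restrictions on the spin and on the Kasner exponents are optimal up to constant factors.
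\end{abstract}

\section{Introduction}

In this paper we ask whether a limiting curvature can remove the singularity of a black hole that has no symmetry. Markov proposed that curvature obeys a universal bound \cite{Markov}. Frolov and Zelnikov implemented this proposal by adding inequality constraints to the Einstein--Hilbert action \cite{FZ12,FZ3}. In their theory Einstein's equations hold until a constraint is saturated. The solution then passes from the subcritical to the supercritical regime, where a Lagrange multiplier, the control function, is nonzero. For the Schwarzschild black hole they found a complete oscillating interior with bounded curvature \cite{FZ3,F}. Their constraints are written in terms of the curvature eigenvalues of a spherical metric, and their equations come from a reduced action. Frolov \cite{F} left open the effect of perturbations and of rotation, the fate of a general Kasner spacetime, and the suppression of anisotropy in a bounce.

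The other constructions known to us also rely on symmetry. A de Sitter universe inside a spherical black hole has been obtained with a thin shell \cite{FMM}, and with a phantom field or effective loop dynamics \cite{BU}. Mimetic gravity regularizes the homogeneous Kasner and Schwarzschild interiors \cite{CM}. Quasi-topological gravity has regular spherical black holes, at the cost of higher dimensions \cite{BCH} or a non-polynomial action \cite{BC}. These typically have inner horizons, where the curvature bound need not survive perturbations \cite{Bor}.

We keep the framework of \cite{FZ12,FZ3,F} and change the constraints. With the new constraints the full field equations can be solved globally for an open set of inhomogeneous data. This settles the four questions above for the new model, the one about rotation for small spin. The price is a finite jump of the curvature at the transition. The metric remains $C^1$, so there is no thin shell.

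\section{A vacuum black hole and its interior}\label{s2}

The model has two lengths. The length $L$ fixes the critical value $\cK_0=12/L^4$ of the Kretschmann invariant $\cK=R_{\alpha\beta\gamma\delta}R^{\alpha\beta\gamma\delta}$. A smaller length $\ell$ fixes the limiting curvature $\Lambda=3/\ell^2$. Throughout, $C$ denotes positive numerical constants.

We call a connected spacelike hypersurface $\Sigma$ in a smooth vacuum spacetime a \emph{transition surface} if $\cK<\cK_0$ in its past, $\cK=\cK_0$ on it, and the derivative of $\cK$ along its future normal is positive. In synchronous coordinates based on $\Sigma$,
\begin{equation}\label{metric}
ds^2=-d\tau^2+h_{ab}(\tau,x)\,dx^adx^b,\qquad n=\partial_\tau .
\end{equation}
A dot denotes $\partial_\tau$. We write $K=\frac12\dot h$ for the extrinsic curvature, $\Theta$ for its trace, $D$ for the connection of $h$, and $h_0=h|_\Sigma$. We assume that $(\Sigma,h_0)$ is complete and that on $\Sigma$
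\begin{equation}\label{small}
|D^kK|\le\delta\,\ell^{-1-k},\qquad
|D^k\,{\rm Riem}(h_0)|\le\delta\,\ell^{-2-k},\qquad 0\le k\le6 ,
\end{equation}
with a small number $\delta$. Let us check that black holes satisfy this condition uniformly in their mass.

{\bf Kerr black hole.} For mass $M$ and rotation parameter $a$ put
\[
m=(2M/L)^{1/3},\qquad r_0=mL,\qquad z=r/r_0,\qquad \alpha=a/r_0 .
\]
We assume that $m^2\ge4/3$. With $\nu=\sin^2\!\theta\,d\phi$ and $\varpi=m(dt-a\nu)/L$, the Kerr metric is
\begin{equation}\label{kerr}
\frac{ds^2}{L^2}=-\frac{\varrho^2dz^2}{N}+\varrho^2m^2d\omega^2-2\alpha\,\nu\varpi
+\Big(\frac z{\varrho^2}-\frac1{m^2}\Big)\varpi^2 .
\end{equation}
Here $d\omega^2$ is the metric of the unit sphere, $\varrho^2=z^2+\alpha^2\cos^2\!\theta$ and $N=z-(z^2+\alpha^2)/m^2$. The Kretschmann invariant is
\begin{equation}\label{kk}
\cK=\cK_0\,{\rm Re}\,(z+i\alpha\cos\theta)^{-6}.
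\end{equation}

Around any point of the sphere take normal coordinates $y=Y/m$ with $|Y|\le1$. Write $\nu=df+\nu_1$, where $f$ is linear in $y$ and $\nu_1$ vanishes at $y=0$. Then $\varpi=dT-\alpha m^2\nu_1$ with $T=m(t-af)/L$. The tensors $m^2d\omega^2$, $m^2\nu_1$ and $\nu$ are smooth in $(Y,1/m)$, including at $1/m=0$. Thus in the charts $(z,T,Y)$, for $z$ near $1$ and small $\alpha$, the metrics \eqref{kerr} form a smooth nondegenerate family with a compact set of parameters.

For $\alpha=0$ the level set $\cK=\cK_0$ is $z=1$, where $N\ge1/4$ and $\partial_z\cK=-6\cK_0$. For any $\alpha$ one has $\cK\le\cK_0z^{-6}$. Compactness and the implicit function theorem now give a number $\alpha_0>0$, independent of $M$, with the following property. For $|\alpha|\le\alpha_0$ the component of the level set near $z=1$ is a transition surface, and it satisfies \eqref{small} with
\begin{equation}\label{dbh}
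\delta=C\ell/L .
\end{equation}
It is complete because it is invariant under translations of $t$ and has compact cross sections.

{\bf Perturbed black hole.} The same argument applies to any vacuum metric that is close to \eqref{kerr} in the $C^{10}$ norm, uniformly over these charts, and has $\cK<\cK_0$ at earlier times. The perturbation needs no symmetry, and its allowed size does not depend on $M$.

\section{Curvature in the synchronous frame}

Latin indices $i,j,\dots$ refer to an orthonormal spatial frame $e_i=e_i^a\partial_a$ that is parallel transported along $n$. For matrices we write $X\cdot Y=X_{ij}Y_{ij}$ and omit the unit matrix.

Second time derivatives of $h$ enter the Riemann tensor only through the tidal matrix $Q=\dot K+K^2$. Up to terms without $\ddot h$,
\begin{equation}\label{Q}
G_{ij}=A(Q)_{ij}+\dots,\qquad R=2\tr Q+\dots,\qquad \cK=4|Q|^2+\dots
\end{equation}
The map $A(X)=X-\tr X$ is symmetric, and its inverse is $A^{-1}(X)=X-\frac12\tr X$. The remaining components of the Einstein tensor do not contain $\ddot h$:
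\begin{equation}\label{GC}
G_{nn}=\tfrac12\big({}^{(3)}\!R+\Theta^2-|K|^2\big),\qquad
G_{ni}=J_i\equiv D_jK_{ij}-D_i\Theta .
\end{equation}

Define the connection coefficients by $D_{e_i}e_j=\epsilon_{jkl}\Gamma_{il}e_k$. The structure equations and the Gauss--Codazzi equations give
\begin{equation}\label{ids}
\begin{aligned}
&R_{ij}=\dot K_{ij}+\Theta K_{ij}+{}^{(3)}\!R_{ij}, &&
{}^{(3)}G_{ij}=\epsilon_{ikl}\,e_k\Gamma_{lj}+\Gamma*\Gamma,\\
&R_{nn}=-\dot\Theta-|K|^2, &&
\dot\Gamma_{ij}+K_{ik}\Gamma_{kj}=\epsilon_{jkl}D_kK_{li}
=\epsilon_{ikl}D_kK_{lj}-\epsilon_{ijk}J_k .
\end{aligned}
\end{equation}
A star denotes a bilinear expression with constant coefficients.

\section{Choice of inequality constraints}

We impose two constraints,
\begin{equation}\label{con}
Z^\alpha_\beta\equiv G^\alpha_\beta+\Lambda\delta^\alpha_\beta\ge0,\qquad
\Psi\equiv\cK_0+2\Lambda R-\cK\ge0 .
\end{equation}
For a mixed tensor, $\ge0$ means that no eigenvalue has a negative real part. The first constraint bounds the effective density and the effective tensions by $\Lambda$. It implies $R\le4\Lambda$, so the two together give $\cK\le\cK_0+8\Lambda^2$. In vacuum the first constraint is inactive and the second reads $\cK\le\cK_0$.

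The second constraint ends the Einstein regime, and the first governs what follows. We shall find that three eigenvalues of $Z$ vanish in the supercritical regime:
\begin{equation}\label{dust}
Z_{\alpha\beta}=-\mu\,n_\alpha n_\beta,\qquad
\mu=\Lambda\sqrt{\det h_0/\det h}\,.
\end{equation}
The fourth eigenvalue is $\mu>0$. Formally these are Einstein's equations with a cosmological constant and dust of negative density. On $\Sigma$ their normal components reduce to $G_{nn}=G_{ni}=0$. Hence \emph{any} vacuum data $(h_0,K)$ are also valid data for \eqref{dust}.

For flat $h_0$ and $K=0$ the solution is $h=b^2h_0$ with
\begin{equation}\label{bg}
b=\cosh^{2/3}\!\Big(\frac{3\tau}{2\ell}\Big),\qquad
H=\frac{\dot b}{b}=\frac1\ell\tanh\!\Big(\frac{3\tau}{2\ell}\Big).
\end{equation}
Condition \eqref{small} says that on the scale $\ell$ the actual data are close to these. We use \eqref{bg} as a reference solution.

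\section{Covariant action with curvature constraints}

The action is
\begin{equation}\label{action}
S=\frac1{8\pi G}\int d^4x\sqrt{-g}\,\Big[\tfrac12R
+\chi_{\alpha\beta}\big(Z^{\alpha\beta}-\zeta^\alpha_\gamma\zeta^{\gamma\beta}\big)
+\psi\big(\Psi-\eta^2\big)\Big],
\end{equation}
where $\chi$ and $\zeta$ are symmetric tensors. Variation of the auxiliary fields gives $Z=\zeta^2$, $\Psi=\eta^2$, $\chi\zeta+\zeta\chi=0$ and $\psi\eta=0$, with matrix products understood.

We call a solution \emph{regular} if it has two properties.
\begin{itemize}
\item It satisfies \eqref{con} and the Karush--Kuhn--Tucker conditions
\begin{equation}\label{kkt}
\chi\ge0,\qquad\psi\ge0,\qquad\chi\zeta=0,\qquad\psi\eta=0 .
\end{equation}
In particular $\chi Z=0$ and $\psi\Psi=0$. In mechanics these signs say that a wall can push but cannot pull.
\item The fields $g$, $\chi$ and $\psi$ are $C^1$. They are smooth except on isolated spacelike hypersurfaces, and smooth up to these from each side.
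\end{itemize}
As in \cite{FZ3,F}, the subcritical solution, with $\chi=\psi=0$, is followed until a constraint is saturated.

Let ${\cal D}^{\alpha\beta}[k]$ be the linearization of $\sqrt{-g}\,Z^{\alpha\beta}$ under $\delta g_{\alpha\beta}=k_{\alpha\beta}$. It is proportional to the second variation of $\int\sqrt{-g}\,(R-2\Lambda)$, so it is formally self-adjoint. Every term in the metric variation of $\tr(\chi\zeta^2)$ contains a factor $\chi\zeta$ or $\zeta\chi$ and vanishes. Therefore, where $\psi\equiv0$, the ten gravitational equations are
\begin{equation}\label{eom}
2\,{\cal D}^{\alpha\beta}[\chi]=\sqrt{-g}\,G^{\alpha\beta}.
\end{equation}

\section{Results}

There is a number $\delta_0>0$ such that the following statements hold for every complete transition surface satisfying \eqref{small} with $\delta\le\delta_0$.
\begin{itemize}
\item {\bf Existence.} The subcritical solution has a regular continuation to all $\tau\ge0$. Its metric solves \eqref{dust}, and $\Psi>0$, $\psi=0$. The control function is
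\begin{equation}\label{chi}
\chi_{\alpha\beta}=\frac\Lambda2\,\frac{\partial g_{\alpha\beta}}{\partial\Lambda},
\end{equation}
where the derivative is taken in the gauge \eqref{metric} at fixed data $(h_0,K)$. Its three spatial eigenvalues are positive for all $\tau>0$.
\item {\bf Bounded curvature.} The frame components of the Riemann tensor differ from those of \eqref{bg} by at most $C\delta\ell^{-2}e^{-\tau/2\ell}$, and $|K-H|\le C\delta\ell^{-1}e^{-\tau/2\ell}$. Thus every polynomial in the Riemann tensor has a bound independent of the data, the shear decays, and the curvature tends to that of de Sitter space.
\item {\bf Completeness.} The supercritical region has no Cauchy horizon, and all its timelike and null geodesics are future complete.
\item {\bf Uniqueness.} There is no other regular continuation beyond $\Sigma$.
\end{itemize}

Now fix the ratio $L/\ell$ so large that \eqref{dbh} gives $\delta\le\delta_0$. In this one theory the statements apply to all Kerr black holes with
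\begin{equation}\label{range}
2M\ge(4/3)^{3/2}L,\qquad |a|\le\alpha_0\,(2ML^2)^{1/3},
\end{equation}
and to their perturbations described in Section~\ref{s2}.

For an eternal Kerr black hole we apply the time-reversed construction in the white hole. The only incomplete geodesics of the maximally extended Kerr metric are those that hit the ring singularity \cite{Carter}. A causal geodesic is therefore either complete within the subcritical region or enters a supercritical one. The resulting spacetime is causally geodesically complete in both time directions, and its curvature invariants have bounds independent of $M$ and $a$.

\section{Derivation of the results}

We choose units in which $\ell=1$. When differentiating with respect to $\Lambda$ we let it vary near $3$. The estimates below are uniform there.

\subsection{Evolution equations}

The spatial Ricci components of \eqref{dust} and the definition of $\mu$ give
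\begin{equation}\label{adm}
R_{ij}=(\Lambda-\tfrac12\mu)\,\delta_{ij},\qquad \dot\mu=-\Theta\mu,\qquad \mu|_{\tau=0}=\Lambda .
\end{equation}
We first solve \eqref{adm} \emph{without} requiring $G_{nn}=G_{ni}=0$ initially. This will allow us to cut off and approximate the data freely.

Put $W_{\alpha\beta}=Z_{\alpha\beta}+\mu n_\alpha n_\beta$ and $\cH=W_{nn}=G_{nn}-\Lambda+\mu$. Equations \eqref{adm} imply
\[
R_{nn}=-\Lambda-\tfrac12\mu+2\cH,\qquad W_{ni}=J_i,\qquad W_{ij}=\cH\,\delta_{ij}.
\]
So \eqref{dust} holds exactly when $\cH=J_i=0$. The tensor $W$ is conserved, because $n$ is geodesic and $\nabla_\alpha(\mu n^\alpha)=0$. Combining this with \eqref{GC} and \eqref{ids}, and writing $\sigma=K-\Theta/3$, we obtain
\begin{equation}\label{sys}
\begin{aligned}
\dot e_i^a&=-K_{ij}e_j^a,\\
\dot K_{ij}+\epsilon_{ikl}\,e_k\Gamma_{lj}&=-\Theta\sigma_{ij}
+\big(\tfrac12\mu-\tfrac12|\sigma|^2-\cH\big)\delta_{ij}+\Gamma*\Gamma,\\
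\dot\Gamma_{ij}-\epsilon_{ikl}\,e_kK_{lj}&=-K_{ik}\Gamma_{kj}-\epsilon_{ijk}J_k+\Gamma*\sigma,\\
\dot\Theta&=\Lambda-\tfrac13\Theta^2-|\sigma|^2+\tfrac12\mu-2\cH,\\
\dot\mu&=-\Theta\mu,\\
\dot\cH-e_iJ_i&=-2\Theta\cH+\Gamma*J,\\
\dot J_i-e_i\cH&=-\Theta J_i-K_{ij}J_j .
\end{aligned}
\end{equation}
We treat all components of $U=(e;\,K,\Gamma;\,\Theta;\,\mu;\,\cH,J)$ as independent. Then \eqref{sys} is symmetric hyperbolic, and its characteristic speeds do not exceed the speed of light.

The frame formulation follows Fournodavlos and Smulevici \cite{FS}. Future stability for $\Lambda>0$ is known in vacuum and for scalar fields \cite{Fr,Ri,Fo}, and for dust of non-negative density \cite{HS}. Our density is negative and we also need to estimate $\partial_\Lambda g$, so we give a direct proof.

We use two standard facts about quasilinear symmetric hyperbolic systems on a torus. First, smooth data give a unique smooth solution, which persists while its $C^1$ norm is bounded, depends smoothly on data and parameters, and obeys the domain of dependence property \cite{Taylor}. Second, if the system and the data are real analytic, a smooth solution remains analytic \cite{AM}.

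\subsection{Global solution}

{\bf Estimate on a torus.} Take the flat torus of side $24$, with data for which $h_0-\delta_{ab}$ and $K$ are $O(\delta)$ in $C^6$. Choose the initial frame $e=h_0^{-1/2}$. Let
\[
\bar U=(b^{-1};\,H,0;\,3H;\,\Lambda b^{-3};\,0,0)
\]
be the reference solution, and put $u=U-\bar U$. Then $\|u(0)\|_4\le C\delta$, where $\|\cdot\|_s$ is the Sobolev norm of order $s$.

The system has the form $\dot U=B(U,\partial U)+P(U)$. Here $B$ is bilinear, and $P$ is a quadratic polynomial in which $\Lambda$ is an additive constant. Hence
\begin{equation}\label{ueq}
\dot u=B(\bar U+u,\partial u)+dP(\bar U)\,u+\tfrac12\,d^2P(u,u).
\end{equation}
By \eqref{bg}, $dP(\bar U)=P_\infty+O(e^{-\tau})$ with a constant matrix $P_\infty$. From \eqref{sys}, its diagonal entries on the seven variables are
\[
(-1;\ -3,-1;\ -2;\ -3;\ -6,-4).
\]
Its other entries only feed a later group of variables into the equation of an earlier group, the groups being separated by semicolons. Give each group one constant weight, with the weights growing fast enough along the list. In the weighted scalar product $\langle u,P_\infty u\rangle\le-\frac34|u|^2$, and the principal part is still symmetric.

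The term $B(\bar U,\partial u)$ has spatially constant coefficients and does not contribute to the energy. The usual commutator and product estimates give
\[
\frac d{d\tau}\|u\|_4\le\Big(-\frac34+Ce^{-\tau}+C\|u\|_4\Big)\|u\|_4 .
\]
As long as $C\|u\|_4\le\frac14$, this implies
\begin{equation}\label{decay}
\|u(\tau)\|_4\le C\delta\,e^{-\tau/2}.
\end{equation}
For small $\delta$ the assumed bound is therefore never reached. The norm $\|u\|_4$ controls the $C^1$ norm, so the solution is smooth and obeys \eqref{decay} for all $\tau\ge0$.

{\bf Recovery of the metric.} The frame solves a linear equation and stays nondegenerate, so it defines a metric $h$. We must check that $K,\Gamma,\Theta,\cH,J$ are the corresponding quantities of this metric and that \eqref{adm} holds.

For analytic data, the Cauchy--Kovalevskaya theorem solves \eqref{adm} for a short time. That solution satisfies \eqref{sys}, so it coincides with $U$. The required relations are then identities between analytic functions, and they hold for all $\tau$. Smooth data are $C^\infty$ limits of analytic ones, since no constraints are imposed on them. The solutions converge on bounded time intervals, and the identities pass to the limit.

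Integrating $\dot h=2K$ with \eqref{decay} now gives
\begin{equation}\label{hb}
e^{-C\delta}\,b^2h_0\le h\le e^{C\delta}\,b^2h_0 .
\end{equation}
So during the whole evolution light travels a coordinate distance less than $2\int_0^\infty d\tau/b<4$.

{\bf Passage to $\Sigma$.} We localize as in \cite{Ri}. At a point of $\Sigma$, pull the data back by the exponential map to the ball $|x|\le11$. For small $\delta$ this map is a local diffeomorphism. By \eqref{small} and the Jacobi equation, $h_0-\delta_{ab}$ and $K$ are $O(\delta)$ in $C^6$ there. Cut these two tensors off between $|x|=10$ and $|x|=11$, and solve on the torus.

The pair $(\cH,J)$ obeys a linear homogeneous symmetric hyperbolic system and vanishes initially for $|x|\le10$. Hence it vanishes for $|x|\le6$ at all times, and \eqref{dust} holds there. Equations \eqref{adm} are invariant under time-independent spatial diffeomorphisms. By uniqueness in the domain of dependence, the solutions built at neighbouring points of $\Sigma$ agree near their central world lines. They define a smooth solution of \eqref{dust} on $[0,\infty)\times\Sigma$, with the same pointwise bounds everywhere.

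\subsection{Curvature and completeness}

By \eqref{ids} and \eqref{sys}, the frame components of the Riemann tensor are polynomials in $U$ and its first spatial derivatives. The stated curvature bounds thus follow from \eqref{decay}. For the reference solution $0\le H<1$ and
\[
R=9+3H^2,\qquad \cK=12H^4+3(3-H^2)^2\le27 .
\]
Hence $\Psi\ge27-C\delta>0$.

By \eqref{hb} and the completeness of $h_0$, every future inextendible causal curve reaches $\tau=\infty$, and every past inextendible one reaches $\Sigma$. Write the tangent to an affinely parametrized causal geodesic as $\gamma(n+v)$ with $|v|\le1$. Then
\[
\frac{d\ln\gamma}{d\tau}=-K_{ij}v_iv_j\le C\delta\,e^{-\tau/2}.
\]
So $\gamma$ is bounded, and the affine length $\int d\tau/\gamma$ is infinite.

\subsection{The control function}

Let a prime denote $\Lambda\partial_\Lambda$ at fixed data. Equation \eqref{dust} can be written as
\begin{equation}\label{dens}
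\sqrt{-g}\,Z^{\alpha\beta}=-\Lambda\sqrt{\det h_0}\;\delta^\alpha_\tau\delta^\beta_\tau .
\end{equation}
The right-hand side is linear in $\Lambda$ and does not involve the evolving metric. Differentiation therefore gives
\[
{\cal D}^{\alpha\beta}[g']+\Lambda\sqrt{-g}\,g^{\alpha\beta}=\sqrt{-g}\,Z^{\alpha\beta}.
\]
This is exactly \eqref{eom} with $\chi=g'/2$.\footnote{Differentiation with respect to a coupling is used in a similar way to construct logarithmic modes of massive gravity \cite{GJ}.} The auxiliary equations are solved by $\zeta_{\alpha\beta}=-\sqrt\mu\,n_\alpha n_\beta$, $\psi=0$ and $\eta=\sqrt\Psi$. The tensor $\chi$ is purely spatial, so $\chi\zeta=0$.

Since the data do not depend on $\Lambda$, we have $\chi=\dot\chi=0$ on $\Sigma$. Thus $g$ and $\chi$ are $C^1$ across $\Sigma$, and the second-order equations \eqref{eom} contain no delta functions.

It remains to check the sign of $\chi$. By \eqref{ueq}, the function $w=u'$ obeys
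\[
\dot w=B(U,\partial w)+dP(U)\,w+B(w+\bar U',\partial u)+d^2P(\bar U',u),\qquad w(0)=0 .
\]
The function $\bar U'$ is bounded. The same energy estimate, with one derivative fewer, gives
\[
\frac d{d\tau}\|w\|_3\le\Big(-\frac12+Ce^{-\tau}\Big)\|w\|_3+C\|u\|_4,
\qquad\text{so}\qquad \|w\|_3\le C\delta\,\tau e^{-\tau/2}.
\]

Let $\vartheta^i$ be the coframe dual to $e_i$, and define $F$ by $(\vartheta^i)'=F_{ij}\vartheta^j$. Then $\chi_{ij}$ is the symmetric part of $F$. From $\dot\vartheta^i=K_{ij}\vartheta^j$ we get $\dot F=K'+[K,F]$ with $F(0)=0$. For the reference solution $\bar F=(\ln b)'=\tau H/2$. Subtracting,
\[
\partial_\tau(F-\bar F)=(K-H)'+[K-H,\,F-\bar F].
\]
The first term on the right is a component of $w$, and $|K-H|$ is integrable in time. Gronwall's inequality yields
\begin{equation}\label{pos}
\big|\chi_{ij}-\tfrac12\tau H\delta_{ij}\big|\le C\delta\min(\tau^2,1).
\end{equation}
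Since $\frac12\tau H\ge\frac25\min(\tau^2,1)$, the matrix $\chi_{ij}$ is positive definite for $\tau>0$ when $\delta$ is small. This completes the proof of existence.

\subsection{Uniqueness of the transition}

Consider any regular continuation. Let $E$ be the vacuum value of $Q$ on $\Sigma$. It is traceless and $O(\delta)$, so we may assume $|E|<\Lambda/2$. On the future side of $\Sigma$ put
\[
\Delta=Q-E,\qquad X=\ddot\chi,\qquad y=\ddot\psi .
\]
By \eqref{GC}, $Zn=\Lambda n$ there, so $\chi Z=0$ makes $X$ purely spatial. By \eqref{Q}, the spatial block of $Z$ and the function $\Psi$ are
\[
Z=A(\Delta-\Lambda/2),\qquad \Psi(\Delta)=4\Lambda\tr\Delta-8E\cdot\Delta-4|\Delta|^2 .
\]

The multipliers and their first derivatives vanish on $\Sigma$. In the spatial gravitational equations they therefore contribute only through the variation $\delta Q=\frac12\delta\ddot h+\dots$ in \eqref{Q}. This gives
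\begin{equation}\label{lcp}
A(\Delta)=A(X)+y\,\nabla\Psi(\Delta),\qquad \nabla\Psi=4\Lambda-8E-8\Delta .
\end{equation}
In addition $X,Z,y,\Psi\ge0$, $XZ=0$ and $y\Psi=0$. Let $d$ be the trace of $\Delta$ and $\hat\Delta$ its traceless part.

{\bf The case $y>0$ is impossible.} In this case $\Psi(\Delta)=0$. Contract \eqref{lcp} with $\Delta-\Lambda/2$. The term with $X$ gives $X\cdot Z=0$. The function $\Psi$ is concave and $\Psi(\Lambda/2)=3\Lambda^2$, so
\[
|\hat\Delta|^2+d\,\big(\Lambda-\tfrac23d\big)\le-3\Lambda^2y<0 .
\]
Since $\tr Z=3\Lambda-2d\ge0$, it follows that $d<0$. Then $\Psi=0$ gives $|\Delta|\le2|E|<\Lambda$. Hence $Z=\Lambda+\Delta-d$ is positive definite and $X=0$.

The trace and the traceless part of \eqref{lcp} now give $d\le-6\Lambda y$ and $|\hat\Delta|\le8y|E|$. Therefore $\Psi\le-y\,(24\Lambda^2-64|E|^2)<0$, a contradiction.

{\bf The case $y=0$ has two solutions.} Now $\Delta=X$. Let $X_1\ge X_2\ge X_3\ge0$ be its eigenvalues. The corresponding eigenvalues $Z_i=\Lambda+X_i-\tr X$ satisfy $Z_1\ge Z_2\ge Z_3\ge0$. If $X\ne0$, then $Z_1=0$ and so $Z=0$. Thus either $\Delta=X=0$ or $\Delta=X=\Lambda/2$. By continuity the same alternative holds on all of $\Sigma$.

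{\bf The solution $\Delta=0$ cannot be continued.} In this case $Z$ is invertible near $\Sigma$, so $\chi=0$ there. Write $\psi=y_1\tau^3/6+O(\tau^4)$ with $y_1\ge0$. The metric differs from the vacuum one by $O(\tau^3)$. So $Q$ differs from its vacuum value by $\tau\Delta_1+O(\tau^2)$, and the other curvature components differ by $O(\tau^2)$.

At order $\tau$ the gravitational equations read $A(\Delta_1)=y_1(4\Lambda-8E)$, that is, $\Delta_1=-y_1(2\Lambda+8E)$. Consequently
\[
\Psi=-\tau\,\big[\dot\cK_{\rm vac}+y_1(24\Lambda^2-64|E|^2)\big]+O(\tau^2).
\]
This is negative for small $\tau>0$, which violates \eqref{con}.

{\bf The solution $\Delta=\Lambda/2$ is the one constructed above.} Here $\Psi>0$, so $\psi=0$ near $\Sigma$. The smooth tensor $\chi/\tau^2$ has rank three on $\Sigma$, so the full tensor $Z$ has rank one nearby. Thus $Z_{\alpha\beta}=-\mu V_\alpha V_\beta$ with a unit timelike vector $V$, where $V=n$ and $\mu=\Lambda$ on $\Sigma$. By the Bianchi identity $V$ is geodesic and $\mu V$ is conserved. This is \eqref{dust}, and uniqueness for \eqref{sys} fixes the metric.

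The difference of two control functions is a spatial tensor with zero data that solves the linearization of \eqref{dens}. It induces a solution of the linearization of \eqref{sys} with zero data, so it vanishes.

No later transition is possible. On a later spacelike surface $\chi$ has rank three by \eqref{pos}, so just beyond it $Z$ has rank at most one. The normal components of $Z$ are continuous because $g$ is $C^1$, and they determine this rank-one tensor. Hence $Z$ is continuous, and by \eqref{Q} so is the whole curvature. Then $\Psi>0$, $\psi=0$, and the same equations continue to hold. This proves uniqueness.

\section{Kasner spacetimes and the range of validity}

{\bf Exact solution.} Consider a contracting Kasner metric with scale factors $|t|^{p_i}$, where $t<0$ and $\sum p_i=\sum p_i^2=1$. Put $\Pi=|p_1p_2p_3|$, which vanishes only for the flat metric. Since $\cK=16\Pi/t^4$, the transition occurs at $|t_0|=L(4\Pi/3)^{1/4}$. Condition \eqref{small} holds with $\delta=\ell/|t_0|$. Our results therefore apply when
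\begin{equation}\label{Pi}
\Pi\ge\frac3{4\delta_0^4}\Big(\frac\ell L\Big)^4 .
\end{equation}

The supercritical scale factors have the form familiar from Bianchi~I dust models \cite{Sa}:
\begin{equation}\label{kas}
b_i=\cosh^{2/3}\!s\;(1-\beta\tanh s)^{p_i},\qquad
s=\frac{3\tau}{2\ell},\qquad\beta=\frac{2\ell}{3|t_0|}.
\end{equation}
Indeed, with $\Omega=b_1b_2b_3$ one finds $\partial_\tau(\Omega\dot b_i/b_i)=\Lambda(\Omega-\frac12)$, which is \eqref{adm}. For $\beta<1$ the volume bounces once, all three expansion rates tend to $1/\ell$, and the shear decays as $1/\Omega$. For exponents $(-\frac13,\frac23,\frac23)$ one has $\beta=\ell/L$, and \eqref{kas} describes the Schwarzschild interior in the limit of large mass.

{\bf Nearly flat Kasner metrics.} A condition like \eqref{Pi} is necessary whatever the field equations are. Take any $C^1$, piecewise smooth, diagonal Bianchi~I continuation beyond $t_0$ whose tidal eigenvalues obey $|\ddot b_i/b_i|\le k^2$, with $k=C/\ell$. Let $p_3\ge2/3$ be the largest exponent. While $b_3>0$, Sturm comparison gives
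\[
\frac{b_3(\tau)}{b_3(0)}\le\cosh k\tau-\frac{p_3}{k|t_0|}\sinh k\tau .
\]
If $k|t_0|<2/3$, the Bianchi~I region ends in finite proper time. This happens whenever $\Pi$ is below a constant multiple of $(\ell/L)^4$.

{\bf Faster rotation.} Let $2r_0\le|a|<M$, and let $r_\pm$ be the horizon radii. By \eqref{kk}, $\cK\ge\cK_0$ is possible only where $r\le r_0$ and $|\cos\theta|\le1/2$. If $r_-\ge r_0$, this region is not met before the Cauchy horizon. Otherwise, use the fact that causal curves between the horizons obey $|d\theta|\le|dr|/\sqrt{(r_+-r)(r-r_-)}$. From $r_0$ to $r_-$ such a curve changes $\theta$ by at most
\[
2\arcsin\sqrt{\frac{r_0-r_-}{r_+-r_-}}\le2\arcsin\sqrt{\frac{r_0}{2M}}<\frac\pi3 .
\]
So the rotation axis reaches the Cauchy horizon outside the causal future of the critical region. A modification confined to that causal future cannot remove this horizon. In this sense the spin range \eqref{range} is optimal up to the value of $\alpha_0$.

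\section{Discussion}

In the model \eqref{action} a black hole coincides with its Einstein counterpart down to $r\approx r_0$. The contraction then stops, and the interior becomes an expanding universe that is locally de Sitter at late times. This is the picture of Frolov, Markov and Mukhanov \cite{FMM}, obtained here from a polynomial action and without a shell. Compared with \cite{FZ3,F}, the interior isotropizes instead of oscillating. More importantly, its completeness and curvature bounds persist under slow rotation and under small perturbations of any shape.

The result has several limitations. We have not computed $\delta_0$ or $\alpha_0$. For astrophysical masses the allowed ratio $a/M$ is tiny, although the previous section shows that this is unavoidable for a modification triggered at $\cK=\cK_0$. The rule that the Einstein solution is followed until saturation is part of the definition of the model, since the field equations alone would also allow an earlier jump. Our existence proof does not use $\cK=\cK_0$, so a jump on any earlier complete spacelike surface obeying \eqref{small} gives an equally regular interior. Finally, the stability we prove is classical. The action is linear in $\chi$, so its kinetic term is indefinite in the supercritical regime.

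Some natural questions remain. Does a formula like \eqref{chi} give a positive control function in the presence of electric charge or collapsing matter? Can particle creation drive an eigenvalue of $\chi$ to zero and end the de Sitter stage? For a rapidly rotating black hole, perturbations are expected to raise the curvature near the Cauchy horizon. Can the construction be adapted to the nearly null transition surface that would form there?

\end{document}
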